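\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\phi{\varphi}
\def\A{\mathbb A}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\mm{{\bf m}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cB{{\mathcal B}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Betti Numbers of Monomial Curves on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monomial curves defined by arithmetic sequences are those lying on the cone over a rational normal curve. Their Betti numbers follow finitely many patterns, selected by a residue. We determine how far this phenomenon extends. Let $X$ be an affine toric variety, not necessarily normal. We prove that the monomial curves on $X$ have finitely many Betti sequences if and only if the cone of $X$ has at most three extremal rays. Otherwise every Betti number is unbounded. When the cone is simplicial, we compute the graded Betti numbers of almost all these curves and show that the Betti sequences have a limiting distribution. When it is not, the type of a typical curve grows at least like a power of its largest exponent. As a consequence, the periodicity predicted by Herzog and Srinivasan holds in every polynomial family whose cone has at most three rays.
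\end{abstract}

\maketitle

\section*{Introduction}

A monomial curve in $\A^3$ is defined by at most three equations \cite{herzog}. In $\A^4$ neither the number of equations nor the Cohen-Macaulay type is bounded, as examples of Bresinsky \cite{bresinsky}, Backelin \cite{fgh} and Arslan \cite{arslan} show. This has led to a search for families whose resolutions can be controlled. Gimenez, Sengupta and Srinivasan \cite{gss} resolved the curves defined by arithmetic sequences $m_0<\cdots<m_n$. They found $n$ patterns of Betti numbers, selected by $m_0$ modulo $n$. Vu \cite{vu} then proved the conjecture of Herzog and Srinivasan that Betti numbers are eventually periodic under translation of any sequence. The number of equations and the type are also bounded for almost arithmetic sequences \cite{patseng}. On the other hand, concatenating two arithmetic sequences can produce arbitrarily many equations \cite{mss}.

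\medskip

In each of these cases the $m_i$ satisfy fixed linear relations, that is, the curves lie on a fixed toric variety. This article answers the following question.

\medskip
\begin{center}
\begin{tabular}{p{11cm}}\it
On which toric varieties do the monomial curves have finitely many patterns of Betti numbers, and how do the Betti numbers behave on the others?
\end{tabular}
\end{center}
\medskip

Let $k$ be a field and $R=k[X_0,\ldots,X_n]$. For a sequence $\mm=(m_0,\ldots,m_n)$ of positive integers with no common factor, let $\Gamma(\mm)$ be the semigroup it generates and $C_\mm$ the curve $X_i=t^{m_i}$. Set
$$\beta_i(\mm)=\dim_k\Tor_i^R(k[\Gamma(\mm)],k).$$
Thus $\beta_1(\mm)$ is the number of equations and $\beta_n(\mm)$ is the type. We do not require $\mm$ to generate $\Gamma(\mm)$ minimally; Remark~\ref{minimal} shows that this makes no difference.

Fix nonzero vectors $q_0,\ldots,q_n$ that generate the group $\Z^r$, with $r\geq2$, and span a pointed cone $\cC\subset\R^r$. Let $Q=\sum\N q_i$ and $X=\operatorname{Spec}k[Q]\subset\A^{n+1}$. We write $\cF(Q)$ for the set of all $\mm$ with $C_\mm\subset X$. Arithmetic sequences correspond to $q_i=(1,i)$, and the family of all monomial curves to $Q=\N^{n+1}$.

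\begin{thmA}
The following are equivalent:
\begin{enumerate}
\item $\cC$ has at most three extremal rays;
\item only finitely many sequences $(\beta_0(\mm),\ldots,\beta_n(\mm))$ occur for $\mm\in\cF(Q)$;
\item for some $i\in[1,n]$, the number $\beta_i(\mm)$ is bounded on $\cF(Q)$.
\end{enumerate}
\end{thmA}

Moscariello and Sammartano \cite[\S6]{ms} ask whether, in a family of fixed embedding dimension, the Betti numbers are either all bounded or all unbounded. Theorem~A gives a positive answer for the families $\cF(Q)$.

\medskip

The behavior of a typical curve is governed by a different property of the cone. Let $\cF_T$ be the set of $\mm\in\cF(Q)$ with all $m_i\leq T$.

\begin{thmB}
\begin{enumerate}
\item Suppose that $\cC$ is simplicial. For each sequence ${\bf b}$, the proportion of $\mm\in\cF_T$ with Betti sequence ${\bf b}$ has a limit as $T\to\infty$. These limits add up to $1$.
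\item Suppose that $\cC$ is not simplicial, and let $\varepsilon>0$. There is $c>0$ such that, for $T$ large, a proportion at least $1-\varepsilon$ of the $\mm\in\cF_T$ satisfy
$$\beta_n(\mm)\geq c\,T^{1/(r-1)}\quad\text{and}\quad\beta_i(\mm)\leq c^{-1}T^{(r-2)/(r-1)}\ \text{ for all }i.$$
If $r=3$, they also satisfy $\beta_i(\mm)\geq c\sqrt T$ for all $i\in[1,n]$.
\end{enumerate}
\end{thmB}

Part (1) rests on an explicit formula, Theorem~\ref{formula}. For a set of sequences of density one, it expresses the graded Betti numbers through the Scarf complex of a lattice and finitely many modules that depend only on $Q$. Residue classes decide which of these modules occur. For $r=2$ the Scarf complex is a line, and one recovers the dependence on residues found in \cite{gss} and \cite{vu}. Part (2) shows that the examples of Bresinsky, Backelin and Arslan are not exceptional. Each lies on a cone over a quadrilateral, and a typical curve on such a cone has large Betti numbers.

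\medskip

For $Q=\N^{n+1}$, our formula is the theorem of Peeva and Sturmfels on generic lattice ideals \cite{ps}; see also \cite{bs}. The complex itself is that of B\'ar\'any, Howe and Scarf \cite{bhs}. The bound for three rays adapts to modules the staircase argument used for three generators \cite{rodseth}, and is a periodic form of the planar graph bound in \cite[Chapter~3]{mist}. Studying a random sequence through its lattice of relations is the approach taken for Frobenius numbers in \cite{ah,marklof}, building on \cite{schmidt}. Here a direct count of lattice bases is enough.

The results have two limitations. For the sequences of density zero not covered by Theorem~\ref{formula}, we obtain bounds in the case of three rays but no formula. Also, Theorem~B describes typical curves, so it says nothing about the number of equations of Gorenstein curves.

\medskip

Section~\ref{secprelim} collects facts on semigroups, Koszul complexes and lattices. Section~\ref{secthree} treats cones with at most three rays. Section~\ref{secsimp} contains the formula for simplicial cones. Section~\ref{secnon} treats the other cones and completes the proofs of Theorems~A and~B. The last section gives consequences for periodicity and some examples.

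\section{Preliminaries}\label{secprelim}

\subsection{Curves on a toric variety}

A binomial $X^u-X^v$ vanishes on $C_\mm$ exactly when $\sum(u_i-v_i)m_i=0$. Hence $\mm\in\cF(Q)$ if and only if $m_i=\phi(q_i)$ for a primitive linear form $\phi:\Z^r\to\Z$ that is positive on $\cC\setminus\{0\}$. We identify $\mm$ with $\phi$, extend $\phi$ to $\R^r$, and set $L=\Z^r\cap\ker\phi$. Then
$$\Z^r\cap\phi^{-1}(\Gamma(\mm))=Q+L.$$

For each facet of $\cC$, fix a nonzero rational linear form $\nu$ that vanishes on the facet and is nonnegative on $\cC$. We call these the {\it facet forms}. Let $G_\nu$ be the group generated by the $q_i$ with $\nu(q_i)=0$, and set $Q_\nu=Q+G_\nu$.

\begin{lemma}\label{facets}
There is a constant $A_0>0$ with the following properties, for all $y\in\Z^r$.
\begin{enumerate}
\item If $\nu(y)\geq A_0$ for all $\nu$, then $y\in Q$.
\item If $\nu'(y)\geq A_0$ for all $\nu'\neq\nu$, then $y\in Q$ if and only if $y\in Q_\nu$.
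\item If $\nu(y)\geq A_0$, then $y\in Q_\nu$. If $\nu(y)<0$, then $y\notin Q_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normalization of $k[Q]$ is a finite module, so $\gamma+(\cC\cap\Z^r)\subset Q$ for some $\gamma\in Q$. This gives (1) with some constant $A_1$.

For (2), let $y\in Q_\nu$. By (1) we may assume $\nu(y)<A_1$. Then $y=y_0+g$, where $g\in G_\nu$ and $y_0$ is a sum of generators outside the facet. Since $\nu(y_0)<A_1$, there are finitely many choices for $y_0$. If $A_0$ is large, then all the $\nu'(g)$ are large. Applying (1) to the semigroup $Q\cap\ker\nu$ in its own group gives $g\in Q$, so $y\in Q$.

For the first claim of (3), add to $y$ a large multiple of the sum of the generators on the facet and use (1). The second claim is clear.
\end{proof}

\subsection{Koszul complexes}

A {\it $Q$-module} is a subset $M\subset\Z^r$ with $M+Q\subset M$. Its span $k[M]$ is a $\Z^r$-graded $R$-module. Write $q_J=\sum_{j\in J}q_j$ and $\bar q=q_0+\cdots+q_n$. The degree $x$ part $K(M)_x$ of the Koszul complex of $k[M]$ has as a basis the sets $J\subset[0,n]$ with $x-q_J\in M$, placed in homological degree $|J|$; see \cite{bh}. Set
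$$\beta_{i,x}(M)=\dim_kH_i(K(M)_x),\qquad\beta_i(M)=\sum_x\beta_{i,x}(M).$$
The complex $K(Q+L)_x$ is the degree $\phi(x)$ part of the Koszul complex of $k[\Gamma(\mm)]$. Therefore
\begin{equation}\label{lift}
\beta_{i,\phi(x)}(\mm)=\beta_{i,x}(Q+L),\qquad\beta_i(\mm)=\sum_{x\in\Z^r/L}\beta_{i,x}(Q+L).
\end{equation}

\begin{lemma}\label{koszul}
Let $M,M_1,\ldots,M_s$ be $Q$-modules and $x\in\Z^r$.
\begin{enumerate}
\item Suppose that, for some $j$ and all $J\not\ni j$, the condition $x-q_J\in M$ implies $x-q_J-q_j\in M$. Then $K(M)_x$ is exact.
\item If $K(\bigcap_{l\in\sigma}M_l)_x$ is exact for all nonempty proper subsets $\sigma\subset[1,s]$, then $\beta_{i,x}(\bigcup_lM_l)=\beta_{i-s+1,x}(\bigcap_lM_l)$.
\item The set $M^\vee=\{y\in\Z^r:-y\notin M\}$ is a $Q$-module, and $\beta_{i,x}(M)=\beta_{n-i,\bar q-x}(M^\vee)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the basis is a simplicial cone with apex $j$, or is empty. Part (2) follows from the Mayer-Vietoris resolution of $k[\bigcup M_l]$ by the intersections. For (3), the complex $K(\Z^r)_x$ is exact. The map $J\mapsto[0,n]\setminus J$ identifies its quotient by $K(M)_x$ with the dual of $K(M^\vee)_{\bar q-x}$.
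\end{proof}

By (3), $\beta_n(\mm)$ counts the integers $p\notin\Gamma(\mm)$ with $p+m_j\in\Gamma(\mm)$ for all $j$. These are the pseudo-Frobenius numbers.

\subsection{The lattice of a typical sequence}

Write $|\cdot|$ for the Euclidean norm and set
$$\rho=T^{1/(r-1)}.$$

\begin{lemma}\label{good}
Let $\varepsilon>0$. There are constants $\eta,K,\delta>0$ and, for all large $T$, a set $\cG_T\subset\cF_T$ with $\#\cG_T\geq(1-\varepsilon)\#\cF_T$ whose members have the following properties.
\begin{itemize}
\item[(G1)] $\phi(x)\geq\eta T|x|$ for all $x\in\cC$, and $|w|\geq\eta\rho$ for all nonzero $w\in L$.
\item[(G2)] Every $x\in\R^r$ with $\phi(x)\geq KT\rho$ lies in $L+\inte\cC$.
\item[(G3)] Let $\nu_1,\ldots,\nu_r$ be linearly independent facet forms, and let $\sum c_i\nu_i$ be a facet form. Let $u_1,\ldots,u_r\in L$ have length at most $5K\rho/\eta$. Then $|\sum c_i\nu_i(u_i)|\geq\delta\rho$, unless $c_iu_i=0$ for all $i$.
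\item[(G4)] $\phi$ is not in the span of $r-1$ facet forms.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\cF_T$ consists of the primitive lattice points in the $T$-th dilate of a bounded convex set with nonempty interior. So $\#\cF_T$ is asymptotic to a positive multiple of $T^r$.

Let $0<\eta_0<1$. First discard those $\phi$ that violate (G4) or have $m_i<\eta_0T$ for some $i$. There are $O(\eta_0T^r+T^{r-1})$ of them. Next discard those for which $L$ contains a nonzero vector of length less than $\eta_0\rho$. For a primitive $w$ with $|w|\leq T$, the integer forms vanishing on $w$ are a lattice of rank $r-1$ and covolume $|w|$. Its successive minima are $O(|w|)$, so it has $O(T^{r-1}/|w|)$ points in $\cF_T$. Summing over $|w|<\eta_0\rho$, we have discarded $O(\eta_0^{r-1}T^r)$ more forms. These implied constants depend only on $Q$. Fix $\eta_0$ so small that a proportion at most $\varepsilon/2$ is lost. The remaining forms satisfy (G1) for a suitable $\eta$.

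For these forms the covolume $|\phi|$ of $L$ lies between two constant multiples of $T=\rho^{r-1}$. By Minkowski's second theorem and (G1), $L$ has a basis of vectors of length $O(\rho)$. Let $b=(b_1,\ldots,b_{r-1})$ be the basis that minimizes $\sum|b_j|^2$, with ties broken lexicographically. By Cramer's rule,
\begin{equation}\label{cramer}
\text{a vector of $L$ of length $O(\rho)$ has coordinates $O(1)$ in the basis $b$.}
\end{equation}
Fix $v\in\inte\cC$. Every $x\in\R^r$ is congruent modulo $L$ to a point within distance $O(\rho)$ of $(\phi(x)/\phi(v))v$. Since $\phi(v)=O(T)$, this gives (G2) for a suitable $K$.

In (G3), write $u_i=\sum_ja_{ij}b_j$. Then
$$\sum_ic_i\nu_i(u_i)=\sum_j\Big(\sum_ic_ia_{ij}\nu_i\Big)(b_j).$$
The right side is a linear form in $b\in(\R^r)^{r-1}$. It is nonzero unless all $c_ia_{ij}$ vanish. By \eqref{cramer}, it belongs to a finite list that does not depend on $T$. Discard $\phi$ if some nonzero form on the list has absolute value less than $\delta\rho$ at $b$. The number of integer points $b$ of length $O(\rho)$ with this property is $O((\delta+\rho^{-1})\rho^{r(r-1)})$. Now $\rho^{r(r-1)}=T^r$, and $b$ determines $\phi$. So for $\delta$ small we lose a further proportion at most $\varepsilon/2$.
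\end{proof}

\section{Cones with at most three rays}\label{secthree}

We start with a bound for modules over a three-generated semigroup.

\begin{lemma}\label{stair}
Let $a,b,c$ be positive integers, let $y_1,\ldots,y_N\in\Z$, and set $M=\bigcup_j(y_j+\N a+\N b+\N c)$. At most $2N$ integers $p\notin M$ satisfy $p+a,p+b,p+c\in M$.
\end{lemma}

\begin{proof}
Give the triple $(j,u,v)\in[1,N]\times\N^2$ the value $y_j+ub+vc$. Order the triples by value, then by $j$, then by $u$. Call a triple {\it standard} if it is the least one whose value lies in its class modulo $a$. The values of the standard triples are the elements of $M\setminus(M+a)$.

The order is preserved by adding a fixed vector to $(u,v)$. Hence each set $D_j=\{(u,v):(j,u,v)\text{ is standard}\}$ is a finite staircase in $\N^2$. If $p$ is as in the statement, then $p+a$ is the value of a maximal element of some $D_j$.

Call $(u,v)\notin D_j$ an {\it inner corner} if $(u-1,v)$ and $(u,v-1)$ lie in $D_j$. A nonempty staircase has one more maximal element than it has inner corners. So it suffices to show that there are at most $N$ inner corners in all.

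Let $(j',u',v')$ be the standard triple in the class of an inner corner $(j,u,v)$. If $u'>0$, then $(j',u'-1,v')$ precedes $(j,u-1,v)$ and lies in the same class, which is impossible. Thus $u'=0$, and likewise $v'=0$. Distinct inner corners lie in distinct classes, because the triples $(j,u-1,v)$ are standard. Therefore $(j,u,v)\mapsto j'$ is injective.
\end{proof}

\begin{theorem}\label{three}
Suppose that $n\geq2$ and that $q_0,q_1,q_2$ span the cone $\cC$. Let $N$ be the number of generators of the finite $k[X_0,X_1,X_2]$-module $k[Q]$. Then for all $\mm\in\cF(Q)$ and all $i$,
$$\beta_i(\mm)\leq N\left[\binom{n-2}{i}+3\binom{n-2}{i-1}+2\binom{n-2}{i-2}\right].$$
In particular, the type is at most $2N$.
\end{theorem}

\begin{proof}
The semigroup $\Gamma(\mm)$ is a union of $N$ translates of $\N m_0+\N m_1+\N m_2$. Let $h_i$ be the Betti numbers of $k[\Gamma(\mm)]$ over $k[X_0,X_1,X_2]$. Then $h_0\leq N$ and $h_3=0$. The number $h_2$ counts the integers $p$ of Lemma~\ref{stair}, so $h_2\leq2N$. The module has rank zero, so $h_1=h_0+h_2\leq3N$.

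Adjoining a variable replaces a Koszul complex by a mapping cone. This changes the dimensions $h_i$ of its homology into numbers at most $h_i+h_{i-1}$. Doing so for $X_3,\ldots,X_n$ gives the bound.
\end{proof}

\section{Explicit Betti numbers for simplicial cones}\label{secsimp}

In this section $\cC$ is simplicial. Number the generators so that $q_0,\ldots,q_{r-1}$ span $\cC$, and take as facet forms the dual basis $\nu_0,\ldots,\nu_{r-1}$. Set
$$\Lambda=\Z q_0+\cdots+\Z q_{r-1},\qquad{\bf 1}=q_0+\cdots+q_{r-1}.$$
We write $x<y$ if $\nu_i(x)<\nu_i(y)$ for all $i$. Maxima of sets of vectors are taken in the coordinates $\nu_i$.

The semigroup $Q$ is a finite union of translates of $\N q_0+\cdots+\N q_{r-1}$. So if $y\in Q$ and $\nu_i(y)$ is large, then $y-q_i\in Q$. Together with Lemma~\ref{facets}, this gives a constant $A>0$ such that, for all $y\in\Z^r$ and $J\subset[0,n]$:
\begin{itemize}
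\item[(P1)] if $\nu_i(y)\geq A$ for all $i$, then $y-q_J\in Q$;
\item[(P2)] if $\nu_i(y)\geq A$ and $y-q_J\in Q$, then $y-q_J-q_i\in Q$.
\end{itemize}

\begin{definition}
The {\it Scarf complex} $\Sigma$ of $L$ consists of the finite nonempty sets $\sigma\subset L$ such that no $u\in L$ satisfies $u<\max\sigma$. For $\sigma\in\Sigma$, set
$$M_\sigma=\bigcap_{w\in\sigma}(Q+w).$$
A nonzero $w\in L$ is a {\it near neighbor} if no $u\in L$ satisfies $u<\max\{0,w\}-2A{\bf 1}$. The sequence $\mm$ is {\it generic} if $|\nu_i(w)|>2A$ for all near neighbors $w$ and all $i$.
\end{definition}

Any two vertices of a face $\sigma$ differ by a near neighbor. So for generic $\mm$, each $\nu_i$ attains its maximum on $\sigma$ at a single vertex $w(i)$, and every vertex is of this form. We define the {\it class} of $\sigma$ to be the partition of $[0,r-1]$ into the fibers of $i\mapsto w(i)$, together with the residues of the $w(i)$ in the finite group $\Z^r/\Lambda$. There are finitely many possible classes.

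\begin{theorem}\label{formula}
Let $\mm\in\cF(Q)$ be generic, and let $\sigma$ run over representatives of $\Sigma/L$. Then
$$\beta_{i,s}(\mm)=\sum_\sigma\ \sum_{\phi(x)=s}\beta_{i-\dim\sigma,\,x}(M_\sigma),\qquad\beta_i(\mm)=\sum_\sigma\beta_{i-\dim\sigma}(M_\sigma).$$
Up to translation, the module $M_\sigma$ depends only on $Q$ and the class of $\sigma$.
\end{theorem}

\begin{proof}
Call $x\in\Z^r$ {\it shallow} if no $u\in L$ satisfies $\nu_i(x-u)\geq A$ for all $i$. If $x$ is not shallow, then $K(Q+L)_x$ is exact by (P1). Let
$$\tau(x)=\{w\in L:x-w\in\cC\}.$$
This set is finite, and only the translates $Q+w$ with $w\in\tau(x)$ contribute to $K(Q+L)_x$.

Let $x$ be shallow and suppose that $\tau=\tau(x)$ is nonempty. Any two elements of $\tau$ differ by a near neighbor. Each $w\in\tau$ has an index $i$ with $\nu_i(x-w)<A$. For this index, genericity gives
\begin{equation}\label{tight}
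\nu_i(w')<\nu_i(w)-2A,\quad\text{hence}\quad\nu_i(x-w')>2A,\quad\text{for all }w'\in\tau\setminus\{w\}.
\end{equation}
A lattice point $u<\max\tau$ would belong to $\tau$, contradicting \eqref{tight}. So $\tau\in\Sigma$.

Let $\sigma$ be a nonempty proper subset of $\tau$, and apply \eqref{tight} to some $w\in\tau\setminus\sigma$. By (P2) and Lemma~\ref{koszul}~(1), the complex $K(M_\sigma)_x$ is exact. Lemma~\ref{koszul}~(2) now gives
\begin{equation}\label{local}
\beta_{i,x}(Q+L)=\beta_{i-\dim\tau,\,x}(M_\tau).
\end{equation}

Conversely, let $\sigma\in\Sigma$ and suppose that $K(M_\sigma)_x$ is not exact. Then $\sigma\subset\tau(x)$. By (P2) and Lemma~\ref{koszul}~(1), we have $x<\max\sigma+A{\bf 1}$. Hence $x$ is shallow. The previous paragraph shows that $\sigma$ cannot be a proper subset of $\tau(x)$, so $\sigma=\tau(x)$. It follows that
$$\beta_{i,x}(Q+L)=\sum_{\sigma\in\Sigma}\beta_{i-\dim\sigma,\,x}(M_\sigma)$$
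for every $x$. The formulas follow from \eqref{lift}, since $L$ acts freely on $\Sigma$.

Finally, let $\sigma$ and $\sigma'$ have the same class; they may come from different generic sequences. Define $z\in\Lambda$ by $\nu_i(z)=\nu_i(w'(i)-w(i))$. We claim that $M_{\sigma'}=M_\sigma+z$. It suffices to consider $x\in\Z^r$ with $x-\max\sigma\in\cC$. Let $w$ and $w'$ be corresponding vertices. The points $x-w$ and $x+z-w'$ are congruent modulo $\Lambda$. They have the same coordinate $\nu_i$ when $w=w(i)$, and all their other coordinates exceed $2A$. By (P2), either both lie in $Q$ or neither does.
\end{proof}

\begin{remark}
If $Q$ is normal, then $M_\sigma=\Z^r\cap(\max\sigma+\cC)$. Thus $k[M_\sigma]$ is isomorphic to a divisorial ideal of $k[Q]$, and only its divisor class matters.
\end{remark}

We now show that the formula applies to almost every sequence, and deduce Theorem~B~(1). We use the sieve of Ekedahl in the form given in \cite[Theorem~3.3]{bhargava}. It says the following. Let $Y\subset\A^d_\Z$ be a closed subscheme of codimension at least two, and let $\Omega\subset\R^d$ be compact. The number of integer points of $\rho\Omega$ that reduce into $Y$ modulo some prime greater than $P$ is $O(\rho^d/(P\log P)+\rho^{d-1})$.

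\begin{theorem}\label{law}
The proportion of generic sequences in $\cF_T$ tends to $1$. The proportion with any given Betti sequence has a limit, and these limits add up to $1$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$, and let $\phi\in\cG_T$ with $T$ large. Let $w$ be a near neighbor and $w^+=\max\{0,w\}$. The point $w^+-2A{\bf 1}$ is not in $L+\inte\cC$, so (G2) gives $\phi(w^+)\leq2KT\rho$. Both $w^+$ and $w^+-w$ lie in $\cC$, and $\phi$ takes the same value on them. By (G1), $|w|\leq4K\rho/\eta$. Then (G3) gives $|\nu_i(w)|\geq\delta\rho>2A$. So $\mm$ is generic, which proves the first claim.

Use the basis $b$ from the proof of Lemma~\ref{good}. By \eqref{cramer}, the vertices of the faces of $\Sigma$ that contain $0$ have bounded coordinates in this basis. If $\sigma$ is any set of vectors with such coordinates, then (G1) also bounds the coordinates of every $u\in L$ with $u<\max\sigma$. Hence the faces and their classes are determined by two pieces of data:
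\begin{itemize}
\item the signs of finitely many forms $\nu_i(\sum a_jb_j)$, with bounded integers $a_j$;
\item the residue of $b$ modulo the integer $\#(\Z^r/\Lambda)$.
\end{itemize}
By Theorem~\ref{formula}, these data determine the Betti sequence. In particular, a finite list of Betti sequences, independent of $T$, covers $\cG_T$.

The form $\phi$ is, up to sign, the vector of maximal minors of $b$. By \eqref{cramer}, the conditions that define $\cG_T$ and single out $b$ are finitely many semialgebraic conditions on $b/\rho$. So the members of $\cG_T$ with prescribed signs correspond to the integer points of $\rho\Omega$ with coprime maximal minors, for a bounded semialgebraic set $\Omega$ independent of $T$.

The matrices of non-maximal rank have codimension two. We use the Chinese remainder theorem for the primes up to $P$ and the sieve for the others, and let $P\to\infty$. It follows that the number of these points in a given residue class, divided by $\rho^{r(r-1)}=T^r$, has a limit.

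Thus the members of $\cG_T$ with a given Betti sequence make up a convergent proportion of $\cF_T$. The complement of $\cG_T$ has proportion at most $\varepsilon$, and $\varepsilon$ is arbitrary. Hence the required limits exist. Finitely many of them add up to at least $1-\varepsilon$, so their sum is $1$.
\end{proof}

\section{Cones that are not simplicial}\label{secnon}

Near its highest point, the complement of $L+\cC$ is typically a simplicial cone. If $\cC$ is not simplicial, this cone is strictly larger than $-\cC$, and one of its edges carries many syzygies. The next theorem makes this precise and proves Theorem~B~(2).

\begin{theorem}\label{nonsimp}
Suppose that $\cC$ is not simplicial, and fix $\varepsilon>0$. There is $c>0$ such that, for $T$ large, every $\mm\in\cG_T$ satisfies $\beta_n(\mm)\geq c\rho$ and $\beta_i(\mm)\leq c^{-1}\rho^{r-2}$ for all $i$. If $r=3$, then $\beta_i(\mm)\geq c\rho$ for all $i\in[1,n]$.
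\end{theorem}

\begin{proof}
All implied constants depend only on $Q$ and $\varepsilon$.

\medskip\noindent
{\it Step 1. The highest point.}
The set $\mathcal H=\R^r\setminus(L+\inte\cC)$ is closed, nonempty and invariant under $L$. By (G2), $\phi<KT\rho$ on $\mathcal H$. So $\phi$ attains its maximum on $\mathcal H$ at some point $p$.

A bounded set meets only finitely many of the cones $w+\cC$ with $w\in L$. For each $w$ with $p\in w+\cC$, choose a facet form $\nu_w$ with $\nu_w(p-w)=0$. A point $x$ close to $p$ lies in $\mathcal H$ if $\nu_w(x-p)\leq0$ for all these $w$. By the lemma of Farkas and the theorem of Carath\'eodory, $\phi$ is a nonnegative combination of linearly independent forms among the $\nu_w$. By (G4), $r$ of them are needed. We obtain distinct $w_1,\ldots,w_r\in L$ and independent facet forms $\nu_1,\ldots,\nu_r$ such that
$$p\in w_i+\cC,\qquad\nu_i(p)=\nu_i(w_i).$$

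\medskip\noindent
{\it Step 2. The semigroup near $p$.}
Let $\cB$ be the ball of radius $\delta'\rho$ about $p$, where $\delta'>0$ is a small constant. We may assume that $\phi\leq2KT\rho$ on $\cB$. By (G1), we may also assume that $\phi$ is injective on $\cB\cap\Z^r$.

Suppose that $w\in L$ and that $w+\cC$ meets $\cB$. By (G1), $|w_i-w|\leq5K\rho/\eta$ for all $i$. For a facet form $\nu=\sum c_i\nu_i$ we have
$$\nu(p-w)=\sum c_i\nu_i(w_i-w).$$
The $w_i$ are distinct. So (G3) gives $|\nu(p-w)|\geq\delta\rho$, unless $(w,\nu)=(w_i,\nu_i)$ for some $i$.

Since $p\in\mathcal H$, some $\nu$ has $\nu(p-w)\leq0$. If $w$ is none of the $w_i$, then $\nu(p-w)\leq-\delta\rho$. For $\delta'$ small, this contradicts the assumption that $w+\cC$ meets $\cB$. So $w=w_i$ for some $i$, and $\nu(x-w_i)\geq\delta\rho/2$ for all $x\in\cB$ and $\nu\neq\nu_i$. Lemma~\ref{facets}~(2) yields
\begin{equation}\label{model}
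(Q+L)\cap\cB=\bigcup_{i=1}^r(w_i+Q_{\nu_i})\cap\cB.
\end{equation}

\medskip\noindent
{\it Step 3. The type.}
Since $\cC$ is not simplicial, it has another facet form $\nu=\sum c_i\nu_i$. A facet form is not a nonnegative combination of the others, so we may assume $c_1<0$. Choose $e\in G_{\nu_2}\cap\cdots\cap G_{\nu_r}$ with $\nu_1(e)>0$. Then $\nu(e)<0$, so neither $e$ nor $-e$ lies in $\cC$. There are finitely many tuples of facet forms, so we may take $|e|=O(1)$.

Choose $x_0\in\Z^r$ within distance $O(1)$ of $p$ such that $\nu_i(x_0-p)<0$ for all $i$. Set $x_j=x_0-je$ for $0\leq j\leq c'\rho$. Here $c'>0$ is so small that these points lie in the ball of half the radius of $\cB$. By \eqref{model}, none of them is in $Q+L$.

Let $z\in(x_j+Q)\cap\cB$ with $z\notin Q+L$. By \eqref{model} and Lemma~\ref{facets}~(3), $\nu_i(z-p)<A_0$ for all $i$. Hence $\nu_i(z-x_j)=O(1)$ for $i\geq2$. Since $\nu(z-x_j)\geq0$ and $c_1<0$, we also get $0\leq\nu_1(z-x_j)=O(1)$. Therefore $|z-x_j|=O(1)$.

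Now start at $x_j$ and add generators one at a time, as long as it is possible to stay outside $Q+L$. By the last estimate the process cannot leave $\cB$, and it stops at a point $z_j$ with $|z_j-x_j|=O(1)$. The number $\phi(z_j)$ is a pseudo-Frobenius number. Each value is obtained for $O(1)$ indices $j$, because $\phi$ is injective on $\cB\cap\Z^r$. So $\beta_n(\mm)\geq c\rho$.

\medskip\noindent
{\it Step 4. All Betti numbers when $r=3$.}
Set $U=(w_2+Q_{\nu_2})\cup(w_3+Q_{\nu_3})$. This $Q$-module is invariant under translation by $\pm e$. By \eqref{model}, it agrees with $Q+L$ on the part of $\cB$ where $\nu_1(x-p)<0$.

Let $E=k[U^\vee/\Z e]$. This is a nonzero $R$-module graded by $\Z^3/\Z e$. The form $\nu_2+\nu_3$ gives it a grading in which the variables have positive degree, because $\cC\cap\R e=0$. By Lemma~\ref{facets}~(3), the forms $\nu_2$ and $\nu_3$ are bounded below on $U^\vee$. There are generators $q_j$ and $q_l$ with
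$$\nu_2(q_j)=0<\nu_3(q_j),\qquad\nu_3(q_l)=0<\nu_2(q_l).$$
So $E$ is finite over $k[X_j,X_l]$. Its depth is therefore at most $2$, and its projective dimension over $R$ is at least $n-1$. Thus $\Tor^R_{n-i}(E,k)\neq0$ for $1\leq i\leq n$.

The Koszul complex of $E$ in the degree of $y$ is $K(U^\vee)_y$. By Lemma~\ref{koszul}~(3), for each $i\in[1,n]$ there is a point $y_i$ such that
$$\beta_{i,\,y_i+je}(U)\neq0\quad\text{for all }j\in\Z.$$
Up to translation, the pair $(w_2+Q_{\nu_2},w_3+Q_{\nu_3})$ depends only on the class of $w_2-w_3$ in the finite group $\Z^3/(G_{\nu_2}+G_{\nu_3})$. Hence $y_i$ can be chosen within distance $O(1)$ of the line $\{\nu_2=\nu_2(w_2),\ \nu_3=\nu_3(w_3)\}$, which is $p+\R e$.

For at least $c\rho$ of the points $x=y_i+je$, all the $x-q_J$ lie in $\cB$ and satisfy $\nu_1(x-q_J-p)<0$. At these points $K(Q+L)_x=K(U)_x$. They are distinct modulo $L$, so \eqref{lift} gives $\beta_i(\mm)\geq c\rho$.

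\medskip\noindent
{\it Step 5. The upper bound.}
Let $r\geq3$ be arbitrary again, and suppose that $K(Q+L)_x$ is not exact. After translating by $L$, we may assume $x\in\cC$. We have $x-\bar q\notin Q+L$. So (G2) and Lemma~\ref{facets}~(1) give $\phi(x)=O(T\rho)$. By (G1), $|x|=O(\rho)$, and the $w\in L$ with $x\in w+\cC$ belong to a set of $O(1)$ vectors that does not depend on $x$.

For such a $w$, call $(w,\nu)$ {\it tight} if $\nu(x-w-\bar q)<A_0$. Suppose that all tight pairs involve the same form $\nu$. Then Lemma~\ref{facets}~(2) and Lemma~\ref{koszul}~(1), applied to a generator on that facet, show that $K(Q+L)_x$ is exact. So two tight pairs involve different forms. This places $x$ within distance $O(1)$ of one of $O(1)$ affine subspaces of codimension two. There are $O(\rho^{r-2})$ such points $x$, and each complex $K(Q+L)_x$ has dimension at most $2^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
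The case $n=1$ is that of plane curves. For $n\geq2$, Theorem~\ref{three} gives (1) $\Rightarrow$ (2). The implication (2) $\Rightarrow$ (3) is clear.

Suppose that $\cC$ has at least four rays. If $r=3$, Theorem~\ref{nonsimp} shows that every $\beta_i$ with $i\in[1,n]$ is unbounded. Let $r\geq4$. Choose a rational form $\ell$ that is positive on $\cC\setminus\{0\}$, and let $P=\cC\cap\{\ell=1\}$. Choose a rational form $f$ that attains its maximum and minimum on $P$ at single vertices $v_1$ and $v_2$. Choose vertices $v_3,v_4$ so that $v_1,\ldots,v_4$ are linearly independent, and a rational form $g$ with
$$g(v_1)=g(v_2)=0,\qquad g(v_3)>0>g(v_4).$$
Set $\pi=(\ell,f,g)$. The polygon $\pi(P)$ has the vertices $\pi(v_1)$ and $\pi(v_2)$, and at least one more vertex on each side of the line $g=0$. So $\pi(Q)$ has rank three, and its cone is pointed and not simplicial. Since $\cF(\pi(Q))\subset\cF(Q)$, the case $r=3$ finishes the proof.
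\end{proof}

\begin{remark}\label{minimal}
Suppose that the $q_i$ generate $Q$ minimally. Then Theorems~A and~B remain true if one keeps only the sequences $\mm$ that generate $\Gamma(\mm)$ minimally.

Indeed, for $\mm\in\cG_T$, a relation $m_i=\sum_{j\neq i}u_jm_j$ with $u_j\in\N$ has bounded coefficients. It would give a nonzero vector of bounded length in $L$, which (G1) excludes for $T$ large. Likewise, in the proof of Theorem~A, the form $\ell$ bounds the coefficients of any such relation among the $\pi(q_i)$. A small rational perturbation of $f$ and $g$ removes all these relations and keeps at least four vertices.
\end{remark}

\section{Consequences}

We first write out Theorem~\ref{formula} for toric surfaces.

\begin{corollary}\label{surface}
Let $r=2$, and let $w$ be the generator of $L$ with $\nu_0(w)>0>\nu_1(w)$. If $|\nu_0(w)|$ and $|\nu_1(w)|$ exceed $2A$, then
$$\beta_i(\mm)=\beta_i(Q)+\beta_{i-1}(Q\cap(Q+w)).$$
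These numbers depend only on $Q$ and the class of $w$ in $\Z^2/\Lambda$.
\end{corollary}

\begin{proof}
The sequence is generic, and $\Sigma/L$ is represented by $\{0\}$ and $\{0,w\}$.
\end{proof}

\begin{example}
Let $q_i=(1,a_i)$, where $0=a_0<\cdots<a_n$ have no common factor, and let $m_i=m_0+a_id$ with $d\geq1$. The extremal generators are $q_0$ and $q_n$, and
$$w=(d,-m_0)=\frac{m_n}{a_n}\,q_0-\frac{m_0}{a_n}\,q_n.$$
So for $m_0>2Aa_n$, the Betti numbers depend only on $m_0$ modulo $a_n$, whatever the value of $d$. For $d=1$ this is Vu's theorem. For $a_i=i$, the two terms in Corollary~\ref{surface} are the two summands in the formula of \cite[Theorem~4.1]{gss}.
\end{example}

The periodicity conjecture of Herzog and Srinivasan concerns the sequences $(a_0+j,\ldots,a_n+j)$. It extends to polynomials of any degree under a condition on the cone.

\begin{corollary}\label{periodic}
Let $m_0(j),\ldots,m_n(j)\in\Z[j]$ be positive for large $j$. Suppose that their coefficient vectors span a cone with at most three extremal rays. Then the Betti numbers of the curve $X_i=t^{m_i(j)}$ are eventually periodic in $j$.
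\end{corollary}

\begin{proof}
Let $Q$ be the semigroup generated by these polynomials. Its cone is pointed, and we may assume that its rank is at least two. For large $j$, the sequence $(m_i(j))$ divided by its greatest common divisor lies in $\cF(Q)$. So the Betti numbers are bounded by Theorem~A. Bogart, Goodrick and Woods \cite{bgw} proved that, for a semigroup generated by polynomial functions of $j$, each Betti number agrees with a quasi-polynomial for large $j$. A bounded quasi-polynomial is periodic.
\end{proof}

\begin{example}
For almost arithmetic sequences, take $q_i=(1,i,0)$ for $i<n$ and $q_n=(0,0,1)$, with $n\geq2$. The cone has three rays and $N=n-1$. So Theorem~\ref{three} bounds all the Betti numbers in terms of $n$, and Theorem~\ref{formula} computes them for almost all these sequences.
\end{example}

\begin{example}
Let $D\subset\Z^2$ be a finite set that affinely generates $\Z^2$, and consider the sequences
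$$\big(m+ud+vd'\big)_{(u,v)\in D}.$$
Their Betti numbers are bounded if and only if the convex hull of $D$ is a triangle. For the triangle $\{u,v\geq0,\ u+v\leq s\}$, one has $N=s^2$, so the type is at most $2s^2$. For any polygon that is not a triangle, every $\beta_i$ with $i\in[1,n]$ is typically of order $\sqrt T$.

Arslan's sequences $\big(j(j+1),\,j(j+1)+1,\,(j+1)^2,\,(j+1)^2+1\big)$ come from the unit square. They show that the number three in Corollary~\ref{periodic} cannot be increased.
\end{example}

Finally, take $Q=\N^{n+1}$. Although Betti numbers are unbounded for $n\geq3$, a finite list of patterns accounts for most monomial curves.

\begin{corollary}
Fix $n\geq1$. Among all monomial curves in $\A^{n+1}$, ordered by their largest exponent, each Betti sequence has a natural density that does not depend on $k$. For every $\varepsilon>0$, finitely many Betti sequences have total density at least $1-\varepsilon$.
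\end{corollary}

\begin{proof}
Apply Theorem~\ref{law}. Each $M_\sigma$ is a translate of $Q$. So for generic $\mm$, the number $\beta_i(\mm)$ counts the $i$-dimensional faces of $\Sigma/L$, and does not depend on $k$.
\end{proof}

\end{document}
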